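# External rays and a finite Markov partition for fixed points of renormalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the real period-doubling fixed point, Levin constructed a rescaling-invariant fractal ray to the critical point and a countable Markov partition. We treat arbitrary stationary combinatorics, real or complex. We construct and count the rays to every point of the plane, and prove that they are uniform quasi-arcs with dimension bounded away from 1 and 2. We also construct a uniformly expanding Markov partition that is finite up to rescaling. As an application, the ordinary external rays of any infinitely renormalizable quadratic polynomial with periodic combinatorics are uniform quasi-arcs.

## 1. Introduction

### Setting

A *fixed point of renormalization* is a polynomial-like map $g:U\to V$ of degree $d\ge2$, with only critical point $0$ and connected filled Julia set $K$, such that for some $p\ge2$ and $0<|\lambda|<1$
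$$\lambda K\subset K,\qquad g^p(\lambda z)=\lambda g(z)\quad\text{near }K.$$
As usual, the little Julia sets $g^i(\lambda K)$, $0\le i<p$, may meet each other only in periodic points. Periodic points of renormalization are included, by taking $p$ larger.

We assume throughout that $K$ is a dendrite, that is, a locally connected continuum containing no Jordan curve. This is automatic if $d=2$ [J, DL], or if $g$ is real and $d$ is even [LS].

For $n\in\mathbb Z$ put $g_n(z)=\lambda^ng(\lambda^{-n}z)$, $U_n=\lambda^nU$, $V_n=\lambda^nV$, $K_n=\lambda^nK$, and
$$T=\bigcup_{n\in\mathbb Z}K_n.$$
This is the set $J_\infty$ of [L]. Let $\nu(z)$ be the number of components of $T\setminus\{z\}$, so that $\nu(z)=1$ for $z\notin T$.

A *ray from* $z\in\mathbb C$ is a simple arc from $z$ to $\infty$ that is disjoint from $T$, except possibly at $z$. A *segment* is a nondegenerate compact subarc of a ray in $\mathbb C$. An arc is a *$C$-quasi-arc* if the subarc between any two of its points $x,y$ has diameter at most $C|x-y|$.

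### Previous results

Levin [L] treated the real period-doubling fixed point ($p=2$, $d$ even), using Epstein's description of its analytic continuation; see also Buff [Bu]. He proved the following.

* There is a unique $|\lambda|$-invariant ray $L$ from $0$ in the sector $0<\arg z<\pi/d$. It is a quasi-arc without tangents, and $1<\dim_H L<2$.
* The preimages of $L$ and its symmetric copies bound a countable Markov partition with bounded distortion.
* Every point is reached by a ray made of arcs of these preimages.

To my knowledge these are still the best results on the question. For quadratic maps of bounded type, McMullen [M2] proved the density of $T$ under a priori bounds. Dudko and Lyubich [DL], completing work of Kahn, proved those bounds. Consequently every quadratic polynomial with periodic renormalization combinatorics is hybrid equivalent to a fixed point. Rays have also been constructed for other kinds of renormalization; see for example [Li].

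### New results

We shrink $U$ and $V$ as in Lemma 1 below, which does not change $T$.

**Theorem A.** *Let $g$ be any fixed point as above.*

**(a)** *Exactly $\nu(z)$ rays start at each $z\in\mathbb C$, and $\sup\nu<\infty$. Two rays that meet outside $T$ coincide from there on. Multiplication by $\lambda$ permutes the rays. Each $g_n$ maps every segment in $U_n$ homeomorphically onto a segment, preserving the direction towards $\infty$.*

**(b)** *There are $d$ or $2d$ rays from $0$, each invariant under $\lambda^{\nu(0)}$. If $g$ is real and $d$ is even, exactly one lies in each sector $j\pi/d<\arg z<(j+1)\pi/d$, and it is invariant under $|\lambda|$.*

**(c)** *All rays are $C$-quasi-arcs with a single constant $C$. All Jordan curves in $\hat{\mathbb C}$ that meet $T$ in exactly one point are quasicircles with a single constant.*

**(d)** *There are constants $1<h_1\le h_2<2$ such that $h_1\le\dim_H\gamma\le h_2$ for every segment $\gamma$. No ray has a tangent, even a one-sided one, at any point.*

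**Theorem B.** *There is a locally finite cover of $\mathbb C\setminus\{0\}$ by compact connected tiles, each the closure of its interior, with disjoint interiors and the following properties.*

**(a)** *Multiplication by $\lambda$ permutes the tiles, with finitely many orbits. The boundary of each tile lies in finitely many rays.*

**(b)** *For each tile $Q$ there is an integer $n(Q)$, with $n(\lambda Q)=n(Q)+1$, such that $F_Q=g_{n(Q)}$ is univalent near $Q$ and $F_Q(Q)\setminus\{0\}$ is a union of tiles.*

**(c)** *There are $c>0$ and $\Lambda>1$ such that, whenever $z_j\in Q_j$ and $z_{j+1}=F_{Q_j}(z_j)$ for $j<k$,*
$$|(F_{Q_{k-1}}\circ\dots\circ F_{Q_0})'(z_0)|\ge c\Lambda^k|z_k|/|z_0|.$$
*If $Q_{j+1}\subset F_{Q_j}(Q_j)$ for $j<k$, the pullback of $Q_k$ to $Q_0$ has diameter at most $C\Lambda^{-k}\operatorname{diam}Q_0$. It is mapped onto $Q_k$ with uniformly bounded distortion.*

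**Theorem C.** *Let $f(z)=z^d+c$ be hybrid equivalent to $g$. For example, $f$ can be any infinitely renormalizable quadratic polynomial with periodic combinatorics. Then all external rays of $f$, with their landing points, are quasi-arcs with a single constant.*

*If $d=2$, let $\mathcal R$ be the union of the external rays landing at $0$, and let $\mathcal L$ be the union of the rays in Theorem A(b). Then $\lambda^{-n}\mathcal R\to\kappa\mathcal L$ as $n\to\infty$, in the Hausdorff metric of the sphere, for some $\kappa\neq0$.*

Theorem A extends parts (1)–(3) of Levin's Theorem A from period doubling to all stationary combinatorics, and from one ray to all rays. Theorem A(c), the finite partition, and Theorem C go beyond [L] even for the classical Feigenbaum map. Theorem C does not follow from the John property, which fails here because the critical point is recurrent [CJY].

Our partition is Markov for the induced map $F$, and we do not claim that its tiles are Jordan domains. Levin's combinatorial formulas for period doubling and his rectifiable paths in $T$ are not generalized.

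The main new step is Lemma 5(c): a point of $T$ close to the middle of a long arc of $T$ is joined to it by a short arc. This forces hyperbolic geodesics outside $K$ to be quasi-arcs. Our rays are their rescaled limits.

## 2. Preliminaries

We use Koebe's theorems, the quasisymmetry of quasiconformal homeomorphisms of $\mathbb C$, elementary properties of dendrites [N, Ch. 10], and the following facts.

**(F1)** There is a quasiconformal homeomorphism of $\mathbb C$, the *straightening*, which is a hybrid conjugacy near $K$ from $g$ to some $z^d+c$ [DH]. Every branch point of $K$ (a point of valence at least 3) is preperiodic or precritical. This is Thurston's theorem for $d=2$; see [BL] in general.

**(F2)** If $J\subset\mathbb C$ is a dendrite and $J\setminus\{z\}$ has $k<\infty$ components, then exactly $k$ external rays of $J$ land at $z$, and they separate these components [M1, §6.1].

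**(F3)** Let $\Omega\subsetneq\mathbb C$ be simply connected. A hyperbolic geodesic segment has diameter at most an absolute constant times that of any curve in $\Omega$ with the same ends (Gehring–Hayman). Each $y\in\Omega$ is joined to any boundary arc of harmonic measure $1/2$ at $y$ by a geodesic of length at most $C\operatorname{dist}(y,\partial\Omega)$, with $C$ absolute [P, Ch. 4].

**(F4)** Quasi-arcs are, quantitatively, the images of intervals under quasiconformal homeomorphisms of $\mathbb C$ [A, R]. Their dimension is at most some $h(C)<2$ [GV]. A Jordan curve is a quasicircle, quantitatively, if any two of its points $x,y$ bound an arc of diameter at most $C|x-y|$ [A].

**(F5)** If no subarc $\gamma'$ of an arc $\gamma$ lies in a strip of width $\beta\operatorname{diam}\gamma'$, then $\dim_H\gamma\ge1+c\beta^2$ [BJ].

Let $P$ be the closure of $\{g^j(0):j\ge1\}$. Put $P_n=\lambda^nP$, $P_\infty=\bigcup P_n$, $U'=g^{-1}(U)$ and $A_0=\overline U\setminus U'$.

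**Lemma 1.** *The set $P$ contains no preperiodic point, and each of its points is eventually mapped into $K_1$. After replacing $V$ by a deep preimage, the straightening conjugates on all of $U$, and:*

1. *$\overline{V_1}\subset U'$, and $g_n=g_m^{p^{n-m}}$ on $U_n$ for all $m\le n$;*
2. *$P_\infty$ is closed, and $\overline V\cap P_\infty=P$;*
3. *for $n\ge0$, $g^i(0)\in V_n$ only if $p^n$ divides $i$.*

*Proof.* We have $g^{p^n}=g_n$ on $K_n$ for $n\ge0$. Hence $0\in P$ and $P=\bigcup_{0\le i<p^n}g^i(P_n)$, so every orbit in $P$ visits every $P_n$. A cycle in $P$ would therefore contain $0$. Then $P$ would be finite with $\lambda P\subset P$, so $g(0)=0$. This is impossible, because $g^p$ has local degree $d$ at $0$.

It follows that the compact set $P'=\bigcup_{0<i<p}g^i(P_1)$ is disjoint from $K_1$. Thus $P_\infty\setminus P=\bigcup_{j\ge1}\lambda^{-j}P'$ is closed and disjoint from $K$. This gives (2) for small $V$.

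Write $V^{(j)}=g^{-j}(V)$, and choose $a$ so that the functional equation holds on $V^{(a)}$. Iterating it gives $\lambda V^{(a+j)}\subset V^{(pj)}$. Hence $\lambda V^{(k)}\subset V^{(k+p+1)}$ for large $k$. Replacing $V$ by $V^{(k)}$ gives (1), first for $n=m+1$ and then by induction.

Finally, if $p^a$ is the largest power of $p$ dividing $i$ and $a<n$, then $g^i(0)\in\lambda^aP'$. This set misses $K_n$, so by (2) it misses $V_n$. ∎

In particular, for $z\in U_n$ and $m\le n$, we have $z\in K_m$ if and only if $g_n(z)\in K_m$.

## 3. Expansion

Let $E\subset U\setminus K_1$ be compact. An *$E$-orbit* is a sequence with $z_j\in\lambda^{n_j}E$ and $z_{j+1}=g_{n_j}(z_j)$. Put
$$G_k=g_{n_{k-1}}\circ\dots\circ g_{n_0},\qquad D_k=|G_k'(z_0)|\,|z_0|/|z_k|\in(0,\infty].$$
The use of the hyperbolic metric in the next proof is McMullen's idea [M2]. Induced maps modulo rescaling were used for period doubling in [LŚ].

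**Lemma 2.** *There are $c>0$ and $\Lambda>1$, depending on $E$, such that $D_k\ge c\Lambda^k$ for all $E$-orbits.*

*Proof.* No component of $P_\infty\cup\{\infty\}$ separates the sphere, so $\mathbb C\setminus P_\infty$ is connected. Its hyperbolic metric $\rho$ is $\lambda$-invariant. Choose $x\in g^{-1}(P)\setminus P$, which exists because $P\ne K$. Let $\rho_x>\rho$ be the hyperbolic metric of $\mathbb C\setminus(P_\infty\cup\{x\})$.

For $m\le0$, the iterate $g_m^{p^{-m}}$ extends $g$. It is a covering of $V_m\setminus P_m$ by a subset of $\mathbb C\setminus(P_\infty\cup\{x\})$. The domains $V_m\setminus P_m$ exhaust $\mathbb C\setminus P_\infty$ as $m\to-\infty$. The Schwarz lemma therefore gives
$$g^*\rho\ge\rho_x>\rho\quad\text{on }U\setminus g^{-1}(P).\tag{3.1}$$

We first show that $\sup_kD_k=\infty$ for every infinite $E$-orbit.

*Case 1: either $n_k<n_{k-1}$ infinitely often, or $n_k$ is eventually constant.* There is a compact set $E'\subset E\setminus P_\infty$ containing $\lambda^{-n_k}z_k$ for infinitely many $k$. In the first situation take $E'=E\cap\overline{V_1}$. In the second take the rescaled closure of a tail of the orbit. This set is $g$-invariant and misses $K_1$, so it misses $P$.

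By forward invariance of $P_\infty$, no $z_k$ lies in $P_\infty$. By (3.1), no step contracts $\rho$, and infinitely many steps expand it by a definite factor. On $\bigcup_n\lambda^nE'$ the metric $\rho$ is comparable to $|dz|/|z|$. Hence $D_k$ is unbounded.

*Case 2: $n_k$ is eventually nondecreasing and tends to $\infty$.* Discard initial terms so that it is nondecreasing. From time $k$ on, all maps applied are iterates of $g_{n_k}$, so $z_k\in K_{n_k}$.

Take $k$ with $n_{k-1}<n_k=:n$. Put $W_k=V_n$, and let $W_j$ be the component of $g_{n_j}^{-1}(W_{j+1})$ containing $z_j$. Suppose $0\in W_j$ for some $j<k$, and write $l=n_j<n$. The proper map $W_j\to V_n$ is an iterate $g_l^i$, so $W_j$ is the component of $g_l^{-i}(V_n)$ containing $0$. By Lemma 1(3), $i=ap^{n-l}$ for an integer $a$, and this component is $g_n^{-a}(V_n)$. Since $z_k\in K_n$, we get $z_j\in K_n\subset K_{l+1}$. This contradicts $z_j\in\lambda^lE$.

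Thus $G_k:W_0\to V_n$ is conformal. By Koebe's theorem, $W_0\supset B(z_0,c|z_0|/D_k)$, and $g_{n_0}^k$ is defined on this disc. Since $K_{n_0}$ has empty interior, $D_k$ is unbounded.

*Uniformity.* We claim that for some $N$, every orbit of length $N$ has $D_k>2$ for some $k\le N$. Otherwise there are arbitrarily long orbits with all $D_k\le2$, and we may rescale them so that $n_0=0$. With $b=\min_E|g'|>0$, they satisfy
$$b^k|z_0|/2\le|z_k|\le C^k|z_0|.$$
A diagonal limit is then an infinite orbit with all $D_k\le2$, which is impossible.

The quantities $D_k$ are multiplicative along orbits, and $D_1$ is bounded below. Splitting an orbit into blocks of length at most $N$ proves the lemma. ∎

The *standard orbit* of a point is defined by $n_j=\max\{n:z_j\in\lambda^nU'\}$. It is an $E$-orbit for $E=\overline{U'}\setminus\lambda U'$, and it is either infinite or ends at $0$.

A *chart* is a univalent map on a disc that is a composition of maps $g_n$ and powers of $\lambda$. For each chart $\varphi$ there is an integer $a$ such that, for all sufficiently negative $m$, $w\in K_m$ if and only if $\varphi(w)\in K_{m+a}$.

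**Lemma 3.** *There is $c_0>0$ such that every disc $B(z,r)$ carries a chart $\varphi$ with*
$$|\varphi(z)|\le1,\qquad c_0\le r|\varphi'(z)|\le1,\qquad \frac12\le\frac{|\varphi(w)-\varphi(w')|}{|\varphi'(z)|\,|w-w'|}\le2\quad(w\ne w').$$

*Proof.* Fix a small $\eta>0$. Follow the standard orbit of $z$, and put $r_j=r|G_j'(z)|$. Let $k\ge0$ be the first index with $r_k\ge\eta|z_k|$. By Lemma 2, $k$ exists, and $r_j/|z_j|\le C\eta\Lambda^{j-k}$ for $j<k$.

On a disc of definite relative size about $z_j$, we have $|g_{n_j}''/g_{n_j}'|\le C/|z_j|$. For small $\eta$, induction on $j\le k$ shows that $G_j$ maps $B(z,r)$ into $B(z_j,2r_j)$, with
$$\Big|\log\frac{G_j'(w)}{G_j'(z)}\Big|\le C\sum_{i<j}\frac{r_i}{|z_i|}\le C'\eta.$$
Take $\varphi=\lambda^aG_k$, where $|\lambda|\eta<|\lambda|^ar_k\le\eta$. ∎

We also need two consequences of Koebe's theorem. Let $A\subset V\setminus K$ be compact, and suppose $g^j(w)\in A$. Then, with constants depending only on $A$,
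$$\operatorname{dist}(w,K)\asymp|(g^j)'(w)|^{-1}.\tag{3.2}$$
For the lower bound, pull back a disc in $V\setminus K$. For the upper bound, cover $A$ by finitely many simply connected subdomains of $V\setminus P$ that meet $K$, and pull these back. Consequently there is $s(A)>0$ such that
$$\text{the pullback of }B(g^j(w),s(A))\text{ to }w\text{ is univalent, of diameter}\le C\operatorname{dist}(w,K).\tag{3.3}$$

For $d=2$ the next lemma is due to McMullen [M2].

**Lemma 4.** *There is $\delta>0$ with $\operatorname{dist}(w,K)\le C|w|^{1+\delta}$ for all $w$. Hence $\operatorname{dist}(\cdot,K_m)\to0$ locally uniformly as $m\to-\infty$, and $T$ is dense.*

*Proof.* We may assume that $w\notin K$ is small. Follow its standard orbit until the first $k$ with $z_k\notin U'$. Then $G_k$ is an iterate of $g$, and $z_k\in A_0$. Since $|z_{j+1}|\le C|z_j|$, we have $k\ge c\log(1/|w|)-C$. Lemma 2 gives $|G_k'(w)|\ge c|w|^{-1-\delta}$. Now apply (3.2). The second assertion follows by rescaling. ∎

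## 4. The geometry of $T$

For $a,b\in T$, let $[a,b]$ be the arc joining them in any $K_m$ that contains both. Let $\pi_m(w)$ be the first point of $K_m$ on $[w,0]$. Call $v$ *$r$-central* if $v\in[a,b]$ for some $a,b$ with $|a-v|,|b-v|\ge r$. By shortening the arc, we may assume that it lies in $\overline{B(v,r)}$. We use the same terminology in any dendrite. Put
$$\omega_v(r)=\sup\{\operatorname{diam}[v,w]:w\in T,\ |w-v|\le r\}.$$

**Lemma 5.**

**(a)** *For all $R,\varepsilon>0$ and all sufficiently negative $m$, we have $\operatorname{diam}[w,\pi_mw]<\varepsilon$ for every $w\in T$ with $|w|\le R$. In particular, every $\varepsilon$-central point of modulus at most $R-\varepsilon$ lies in $K_m$.*

**(b)** *For each $m$, $\omega_v(r)\to0$ as $r\to0$, uniformly in $v\in K_m$.*

**(c)** *There is $M$ such that $\operatorname{diam}[v,w]\le M|v-w|$ whenever $v,w\in T$ and $v$ is $M|v-w|$-central.*

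**(d)** *$\sup\nu<\infty$.*

*Proof.* **(a)** Write $\pi=\pi_0$. We first prove
$$\operatorname{diam}[w,\pi w]\le C\operatorname{dist}(w,K)\qquad(w\in K_{-1}).\tag{4.1}$$
Since $K_{-1}$ is a dendrite, we can choose $N=g^{-i}(V)$ so small that $[w,\pi w]\subset U$ for all $w\in K_{-1}\cap\overline N$. It suffices to treat $w\in N\setminus K$. Such a point has a first iterate $g^j(w)$ in $A=\overline N\setminus g^{-1}(N)$.

The map $g$ is locally injective off $K$, and a locally injective path in a dendrite is injective. By induction, $g^j$ maps $[w,\pi w]$ homeomorphically onto $[g^jw,\pi g^jw]$.

The set $Z=\pi(A\cap K_{-1})$ is finite, because $\pi$ is locally constant on $K_{-1}\setminus K$. Each $x\in Z$ equals $\pi w$ for points $w\notin K$ arbitrarily close to $x$. So the orbit of $x$ visits $Z$ at arbitrarily late times. Thus $x$ is preperiodic, and $x\notin P$.

For $x\in Z$, the union of the arcs $[w',x]$ with $w'\in A\cap K_{-1}$ and $\pi w'=x$ is a subdendrite of $K_{-1}$ contained in $U\setminus P$. It has a simply connected neighbourhood in $V\setminus P$. Koebe's theorem on these finitely many neighbourhoods gives $\operatorname{diam}[w,\pi w]\le C/|(g^j)'(w)|$. Together with (3.2), this proves (4.1).

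By (4.1), Lemma 4 and rescaling,
$$\operatorname{diam}[w,\pi_iw]\le C|w|^{1+\delta}|\lambda|^{-i\delta}\qquad(w\in K_{i-1}).$$
Choose $m$ so that $C(2R)^{1+\delta}\sum_{i\le m}|\lambda|^{-i\delta}<\min(\varepsilon,R)$. If $w\in K_l$ with $l<m$, apply $\pi_{l+1},\dots,\pi_m$ in turn. By induction all these points lie in $B(0,2R)$, and the diameters of the successive arcs add up to less than $\varepsilon$.

For the last assertion of (a), note that a point of $[a,b]\setminus K_m$ lies on $[a,\pi_ma]$ or on $[b,\pi_mb]$.

**(b)** By rescaling, assume $v\in K$. By (a), choose $l\le0$ so that $\operatorname{diam}[w',\pi_lw']<s(A_0)$ for all $w'\in T\cap A_0$. A point $w\in T\setminus K$ near $v$ has an iterate $w'\in A_0$. Pull back $[w',\pi_lw']$ using (3.3). This gives an arc $[w,u]$ with $u\in K_l$ and diameter at most $C|w-v|$. If $w\in K$, take $u=w$. Since $K_l$ is a dendrite, $\operatorname{diam}[u,v]\to0$ uniformly as $|u-v|\to0$.

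**(c)** Put $R=M|v-w|$, and take the chart $\varphi$ of Lemma 3 on $B(v,R/2)$. The point $\varphi(v)$ is $c_0/4$-central, so by (a) it lies in $K_m$ for a fixed $m$. Also $|\varphi(w)-\varphi(v)|\le4/M$. If $M$ is large, (b) gives
$$[\varphi(v),\varphi(w)]\subset B(\varphi(v),c_0/2)\subset\varphi(B(v,R/2)).$$
Hence $[v,w]\subset B(v,R/2)$.

Before proving (d), we note a consequence of (b). If $S$ is closed, then the components of $T\setminus S$ are relatively open in $T$. Two points $a,b$ lie in the same component exactly when $[a,b]\cap S=\emptyset$. We call the components of $T\setminus\{v\}$ the *branches* at $v$.

**(d)** Suppose that $v$ has $k\ge2$ distinct branches. For small $r$, choose points $a_1,\dots,a_k$ in them with $|a_i-v|=r$ and $[v,a_i]\subset\overline{B(v,r)}$. Take the chart $\varphi$ on $B(v,2r)$, and take $m$ from (a) with $R=3$ and $\varepsilon=c_0/8$.

Then $\varphi(v)\in K_m$. The points $b_i=\pi_m\varphi(a_i)$ lie in distinct branches at $\varphi(v)$, at distance at least $c_0/8$ from it. Thus $\operatorname{diam}[b_i,b_j]\ge c_0/8$ for $i\ne j$. So the $b_i$ are uniformly separated in the fixed dendrite $K_m$, which bounds $k$. ∎

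## 5. External rays of dendrites

Let $J\subset\mathbb C$ be a nondegenerate dendrite. Orient its external rays towards $\infty$, and include their landing points. For $y\notin J$, let $I(y)$ be the part of the external ray through $y$ between its landing point and $y$.

**Lemma 6.** *There is an absolute constant $C$ such that the following hold for $x,y\in\mathbb C\setminus J$.*

1. *Suppose that $x,y$ are joined in $\mathbb C\setminus J$ by a curve of diameter $s$. If they lie on one external ray, or if $s\le\operatorname{diam}J/C$, then the geodesic of $\hat{\mathbb C}\setminus J$ between them has diameter at most $Cs$.*
2. *There are $a,b\in J$, within distance $C\operatorname{dist}(y,J)$ of $y$, such that every $u\in I(y)$ satisfies $|u-y|\le C\max_{q\in[a,b]}|q-y|$.*
3. *If the straight interval from $x$ to $y$ contains no $R$-central point of $J$, then $x,y$ are joined by a curve in $B(x,R+|x-y|)\setminus J$.*

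*Proof.* Let $q_0\in J$ be farthest from $y$, and put $D=|q_0-y|\ge\operatorname{diam}J/2$. The map $1/(z-q_0)$ sends $\hat{\mathbb C}\setminus J$ to a simply connected plane domain, and it has bounded distortion on $B(y,D/2)$. So (F3) applies near $y$ at scales below $cD$.

At larger scales we use the exterior Riemann map. It has the form $\Psi(\zeta)=\alpha\zeta+\beta+O(|\alpha|)$ on $|\zeta|>1$, with an absolute error constant and $|\alpha|\le\operatorname{diam}J$.

(1) Use (F3) if $s\le cD$, and the formula for $\Psi$ otherwise.

(2) Put $t=\operatorname{dist}(y,J)$. If $t\ge cD$, the formula for $\Psi$ gives $I(y)\subset B(y,Ct)$, and we take $a=b$ to be a nearest point of $J$.

Otherwise, extend the external ray through $y$ to a complete geodesic of $\hat{\mathbb C}\setminus J$. By (F3), there are geodesics of length at most $Ct$ from $y$ to points $a,b\in J$, one on each side of this complete geodesic. Together with $[a,b]$ they form a Jordan curve, which the open external ray crosses exactly once, at $y$. Hence $I(y)$ lies in the closed bounded region enclosed by this curve. This gives the estimate.

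(3) Let $B$ be the given disc. If the conclusion fails, $J\cup\partial B$ separates $x$ from $y$. Since $J$ does not separate the plane, it must meet $\partial B$. So $J\cup\partial B$ is a locally connected continuum, and it contains a Jordan curve separating $x$ from $y$ [W, Ch. VI]. This curve meets the straight interval at a point $v\in J$. Following the curve from $v$ in both directions until $\partial B$ shows that $v$ is $R$-central. ∎

**Proposition 7.** *Let $\chi$ be a quasiconformal homeomorphism of $\mathbb C$. Then all external rays of $J=\chi(K)$ are quasi-arcs with a single constant.*

*Proof.* By quasisymmetry, Lemma 5(c) holds in $J$ with another constant. Let $x\in I(y)\setminus J$ and $r=|x-y|$, and fix a large constant $C'$.

Suppose that the straight interval from $x$ to $y$ contains a $C'r$-central point $v$. The points $a,b$ of Lemma 6(2) are within $O(r)$ of $v$. So $[a,v]$ and $[v,b]$ have diameter $O(r)$, and hence $\operatorname{diam}I(y)=O(r)$.

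Otherwise, Lemma 6(3) and 6(1) show that the subarc between $x$ and $y$ has diameter $O(r)$. The landing point is included by continuity. ∎

This proves the first part of Theorem C.

## 6. The rays of $T$

Let $\chi$ be the identity or the straightening. An *approximate ray of level $m$* is a curve $\lambda^m\chi^{-1}(R)$, where $R$ is an external ray of $\chi(K)$ or a terminal part of one. These are uniform quasi-arcs. We continue to write $I(y)$ for the part of such a curve between its starting point and $y$.

Lemma 6(2) is invariant under quasisymmetric maps, up to the constant. It gives $C_1$ such that, for every $y$ on an approximate ray of level $m$ and every $v\in K_m$,
$$\operatorname{diam}I(y)\le C_1\big(r+\omega_v(C_1r)\big)\qquad\text{for all }r>|y-v|.\tag{6.1}$$

By (F4), uniform quasi-arcs going to $\infty$ can be written as $h_i([0,\infty))$, with $h_i$ uniformly quasiconformal and $|h_i(1)-h_i(0)|=1$. If their starting points are bounded, a subsequence of the $h_i$ converges. We always take limits in this sense.

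A limit of approximate rays with $m\to-\infty$ is a quasi-arc satisfying (6.1) for every $v\in T$. If it passes through $y\in T$, take $v=y$ and let $r\to0$. Lemma 5(b) shows that $y$ is the starting point. **Thus every such limit is a ray.** In particular, at least one ray starts at each point.

### Proof of Theorem A(a)

We use Levin's observation that every Jordan curve in $\hat{\mathbb C}$ meets $T$, because $T$ is dense and connected. Hence the ray from a point outside $T$ is unique, and rays that meet outside $T$ coincide from there on.

By Euler's formula, $k$ distinct rays from $z\in T$ therefore cut the sphere into exactly $k$ domains. Each domain contains a branch at $z$, so $k\le\nu(z)$.

Suppose $\nu(z)\ge2$. Choose an arc from $z$ into each branch. These arcs cut a suitable Jordan neighbourhood of $z$ into $\nu(z)$ sectors. By (F2), for all sufficiently negative $m$, an approximate ray from $z$ starts in each sector. It stays in that sector until it leaves the neighbourhood. The limit rays avoid the chosen arcs except at $z$, so they are distinct.

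Thus there are exactly $\nu(z)$ rays from $z$, and they separate the branches at $z$ from one another.

It also follows that every ray is a limit of approximate rays with the same starting point. This holds along the full sequence $m\to-\infty$, for either choice of $\chi$. Therefore **all rays are uniform quasi-arcs and satisfy (6.1)**. As above, limits of rays are rays.

Multiplication by $\lambda$ preserves $T$, so it permutes the rays. Now let $\gamma\subset U_n$ be a segment, and let $\chi$ be the straightening. Approximate $\gamma$ by subarcs $\gamma_m\subset U_n$ of approximate rays. A polynomial maps external rays to external rays, so $g_n=g_m^{p^{n-m}}$ maps $\gamma_m$ onto a subarc of an approximate ray, preserving direction. In the limit, $g_n$ maps $\gamma$ monotonically onto a segment. It is constant on no subarc, so it is injective on $\gamma$. ∎

### Proof of Theorem A(b)

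The valence of $0$ in $K_m$ does not depend on $m$, so it equals $\nu(0)$. It is $d$ times the valence of $g(0)$ in $K$. The point $g(0)$ is neither preperiodic nor precritical, so its valence is 1 or 2 by (F1). Multiplication by $\lambda$ preserves the cyclic order of the rays from $0$. Hence $\lambda^{\nu(0)}$ fixes each of them.

Let $\tau$ be the local deck transformation of $g$ at $0$ with $\tau'(0)=e^{2\pi i/d}$. It is also a deck transformation of $g^p=g_1$. So it commutes with multiplication by $\lambda$, and is linear. Thus $g$ is a function of $z^d$ near $0$, and $e^{2\pi i/d}T=T$.

Suppose $g$ is real and $d$ is even. By symmetry, the arc $[0,g(0)]$ is real, so $\mathbb R\subset T$. Taking preimages near $0$ and rescaling shows that all the lines $e^{\pi ij/d}\mathbb R$ lie in $T$. Hence $\nu(0)=2d$, with one ray in each sector. Multiplication by $|\lambda|=\pm\lambda$ preserves $T$ and each sector, so it preserves each ray. ∎

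### End of the proof of Theorem C

With $\chi$ the straightening, we have shown that $\lambda^{-n}\chi^{-1}(\mathcal R)\to\mathcal L$. For $d=2$, McMullen [M2, Ch. 9] proved that such a hybrid conjugacy satisfies $\chi(z)=\kappa z+o(|z|)$ at the critical point, with $\kappa\ne0$. Hence $\lambda^{-n}\chi(\lambda^nz)\to\kappa z$ uniformly on the sphere, and the claim follows. ∎

**Lemma 8.** *There is $C_2$ with the following property. For distinct $a,b\notin T$ and $r=|a-b|$, at least one of these holds:*

1. *every segment ending at $a$ or $b$ has diameter at most $C_2r$;*
2. *the rays from $a$ and $b$ meet within distance $C_2r$ of $a$.*

*Proof.* If the straight interval from $a$ to $b$ contains a $2MC_1r$-central point of $T$, then (6.1) and Lemma 5(c) give (1).

Otherwise, Lemma 6(3) and 6(1) show that the geodesic from $a$ to $b$ in $\hat{\mathbb C}\setminus K_m$ has diameter $O(r)$ for all sufficiently negative $m$. Hyperbolic triangles are thin. So some point $u_m$ on this geodesic is at bounded hyperbolic distance from both geodesics joining $a$ and $b$ to $\infty$. Those two geodesics are approximate rays for $\chi=\mathrm{id}$.

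By Lemma 4, $\operatorname{dist}(u_m,K_m)\to0$, so the corresponding Euclidean distances tend to $0$. Any limit point of $u_m$ lies on the rays from both $a$ and $b$. ∎

### Proof of Theorem A(c)

The statement about rays was proved above. Let $\Gamma$ be a Jordan curve with $\Gamma\cap T=\{z\}$. If $\infty\in\Gamma$, put $y=\infty$. Otherwise take the ray from some point of $\Gamma\setminus\{z\}$, and let $y$ be its last point on $\Gamma$. In both cases, the two arcs of $\Gamma$ from $z$ to $y$ are initial parts of rays.

It remains to check the criterion in (F4) for interior points $a,b$ of different arcs. In case (1) of Lemma 8, the arc from $a$ to $b$ through $z$ has diameter $O(|a-b|)$. In case (2), the arc through $y$ does, because the rays from $a$ and $b$ are uniform quasi-arcs and first meet at $y$. ∎

## 7. The rays are fractal

**Lemma 9.** *If rays $\ell_i$ converge to a ray $\ell$ from $x$, and $y\in\ell\setminus\{x\}$, then for large $i$ the ray $\ell_i$ contains the part of $\ell$ from $y$ onwards.*

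*Proof.* Choose $a\in\ell$ strictly between $x$ and $y$, and points $a_i\in\ell_i$ tending to $a$. If $a_i=a$, there is nothing to prove. Otherwise, case (1) of Lemma 8 fails for the pair $a,a_i$ when $i$ is large. So the two rays merge close to $a$, and hence before $y$. ∎

Call a segment *analytic* if it is a regular real-analytic curve away from its endpoints. Multiplication by $\lambda$ and the maps $g_n$ preserve this property.

**Proposition 10.** *There are no analytic segments.*

*Proof.* Suppose $\gamma$ is one. By shortening it, assume $\gamma\cap T=\emptyset$.

*Step 1: some analytic segment starts in $K$.* For sufficiently negative $m$, we have $\lambda^{-m}\gamma\subset U'$. Iterate $g$ until the image is first not contained in $U'$. We obtain an analytic segment $\gamma_m\subset U$ that meets $A_0$.

Suppose that all $\gamma_m$ lay in one compact set $A\subset V\setminus K$. Being uniform quasi-arcs, they could be split into a bounded number of subarcs of diameter less than $s(A)$. Then (3.3) and Lemma 4 would give
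$$\operatorname{diam}\gamma\le C\max_{z\in\gamma}\operatorname{dist}(z,K_m)\to0,$$
which is absurd.

So a subsequence of the $\gamma_m$ converges to a segment meeting both $K$ and $A_0$. This segment must start at a point $x\in K$. By Lemma 9, every compact subarc of its interior lies in $\gamma_m$ far enough along the subsequence. Hence it is analytic.

*Step 2: finiteness.* Let $X$ be the set of points of $K$ that start an analytic segment not contained in $U'$. We claim that $X$ is finite.

Otherwise take distinct $x_i\in X$ whose corresponding rays $\ell_i$ converge. By Lemma 9, for large $i$ these rays pass through a common point before leaving $U'$. Two of them then have a first common point, interior to both analytic segments. The two analytic curves agree on one side of this point, so they agree on both sides. This is a contradiction.

*Step 3: conclusion.* We have $g(X)\subset X$, as is seen by cutting a segment at its first point on $\partial U'$ and applying $g$. Moreover, any point of $K$ that starts an analytic segment is eventually mapped into $X$.

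Apply this to $\lambda^nx\in K_n$ for $n\ge0$. Its orbit returns to $K_n$ infinitely often, so $X$ meets every $K_n$. Since $X$ is finite, $0\in X$. Then $0$ is preperiodic, contrary to Lemma 1. ∎

### Proof of Theorem A(d)

We use a blow-up argument, as in [L, Lemma 2.2]. Suppose there are segments $\gamma_i$, starting at $z_i$ and of diameter $r_i$, that lie in strips of width $o(r_i)$. Let $\varphi_i$ be the chart of Lemma 3 on $B(z_i,2r_i)$.

Along a subsequence, the maps $w\mapsto\varphi_i(z_i+r_iw)$ converge to a univalent map $\psi$ on $B(0,2)$. Also, $(\gamma_i-z_i)/r_i$ converges to a straight interval $\sigma$ of length 1. The sets $\varphi_i(\gamma_i)$ are segments, so their limit $\psi(\sigma)$ is an analytic segment. This contradicts Proposition 10.

Hence there is $\beta>0$ such that no segment $\gamma$ lies in a strip of width $\beta\operatorname{diam}\gamma$. This excludes one-sided tangents. The dimension bounds follow from (F5) and (F4). ∎

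## 8. Proof of Theorem B

**Step 1: branch points are dense in every arc of $K$.** An open arc without branch points is relatively open in the dendrite $K$. Some iterate of $g$ would map a closed subarc of it onto $K$, with finitely many intervals of injectivity. Then $K$ would be a finite tree.

Its endpoints would form a finite forward invariant set. They would all be preperiodic, so none would be the critical value. Each would then have $d$ distinct preimages, all endpoints. This is impossible for a nonempty finite set.

**Step 2: a preliminary partition.** Fix a small $\varepsilon>0$, and take $m$ from Lemma 5(a) with $R=2$. Choose a finite set $S_*$ of branch points of $K_m$ such that every arc in $K_m\setminus S_*$ has diameter less than $\varepsilon$. To do so, take a finite subtree whose complementary components in $K_m$ are very small, and subdivide it using Step 1. Put
$$S_0=\{0\}\cup\bigcup_{n\in\mathbb Z}\lambda^nS_*.$$

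An arc $[a,b]\subset\overline{B(0,2)}$ that avoids $S_*$ has diameter less than $3\varepsilon$. Indeed, it is covered by $[a,\pi_ma]$, $[b,\pi_mb]$ and its intersection with $K_m$. By rescaling, every component $X$ of $T\setminus S_0$ satisfies
$$\overline X\subset\overline{B(w,3\varepsilon|w|/|\lambda|)}\qquad\text{for all }w\in\overline X.\tag{8.1}$$
In particular, $0\notin\overline X$. Define
$$n(X)=\max\{n:\overline X\cap K_n\ne\emptyset\}.$$

There is $c>0$ such that $g$ is defined and univalent on $B(w,c|w|)$ for every $w\in K\setminus\{0\}$. So, for small $\varepsilon$,
$$\overline X\subset U_{n(X)}\setminus K_{n(X)+1},\qquad g_{n(X)}\text{ is univalent near }\overline X.\tag{8.2}$$

**Step 3: making the vertex set invariant.** Let $S$ be the smallest set containing $S_0$ such that $s\in S\cap\overline X$ implies $g_{n(X)}(s)\in S$, for every $X$ as above. Then $\lambda S=S$. We claim that $S$ is finite modulo $\lambda$.

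For $s\in S_*$, let $O(s)$ be its forward $g_m$-orbit, stopped at $0$ if it reaches $0$. This set is finite by (F1). If $s'\in O(s)\cap\overline X$, then $n(X)\ge m$, so $g_{n(X)}$ is an iterate of $g_m$. By (8.2), its derivative at $s'$ is nonzero, so this iterate does not carry the orbit past $0$. Thus $g_{n(X)}(s')\in O(s)$, which proves the claim.

**Step 4: the tiles.** The tiles are the closures $Q=\overline Y$ of the components $Y$ of $T\setminus S$. Put $n(Q)=n(X)$, where $X\supset Y$.

The arc from a point of $Y$ to $0$ first meets $S$ at some $s\in\overline Y$. The component $Y$ is determined by $s$ and a branch at $s$. By Step 3 and Lemma 5(d), there are finitely many tiles modulo $\lambda$. They avoid $0$, so they form a locally finite family in $\mathbb C\setminus\{0\}$. They cover this set because $T\setminus S$ is dense.

Write $Y=O\cap T$ with $O$ open. Density of $T$ gives $O\subset\overline Y$, so $Q$ is the closure of its interior. The other components are relatively open, so
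$$Q\cap T\subset Y\cup S.\tag{8.3}$$
It follows that distinct tiles have disjoint interiors.

A point of $\partial Q$ lies in another tile $\overline{Y'}$. The sets $Y$ and $Y'$ lie in different branches at some $s\in S\cap Q$, so the rays from $s$ separate them. Hence $\partial Q$ lies in the finitely many rays from $S\cap Q$. This proves (a).

**Step 5: the Markov property.** The set $F_Q(Y)$ is relatively open in $T$. By (8.3) and Step 3,
$$\overline{F_Q(Y)}\cap T=F_Q(Q\cap T)\subset F_Q(Y)\cup S.$$
So its intersection with any component $Y'$ of $T\setminus S$ is both open and closed in $Y'$. Therefore $F_Q(Y)\setminus S$ is a union of such components. Taking closures and using local finiteness proves (b).

**Step 6: expansion and distortion.** By (8.2) and finiteness, $E=\bigcup_Q\lambda^{-n(Q)}Q$ is a compact subset of $U\setminus K_1$. Lemma 2 gives the derivative bound in (c).

For small fixed $\eta$, pull back a disc $B(z_k,\eta|z_k|)$, with $z_k\in Q_k$, along the given sequence of tiles. As in Lemma 3, its relative size at time $j$ is $O(\eta\Lambda^{j-k})$, and summing these sizes bounds the distortion. The connected set $Q_k$ is covered by a bounded number of such discs. This gives the distortion and diameter bounds in (c). ∎
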